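# The Kervaire–Laudenbach–Howie problem for metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all nonsingular systems of equations over a metabelian group $G$ can be solved in metabelian overgroups if and only if $[G',b,c]=1$ whenever $b$ and $c$ have coprime finite orders modulo $G'$. The same condition governs single unimodular equations, which completes a classification begun by Mikheenko [10]. It follows that finite nonsingular systems over finite metabelian $p$-groups can be solved in finite metabelian $p$-groups.

## 1 Introduction

A *system* over a group $G$ is a family of equations $w_j=1$, where $w_j\in G*F$ and $F$ is free on the unknowns. It is *nonsingular* if the rows of exponent sums of the unknowns are linearly independent over $\mathbb Q$. One equation in one unknown is *unimodular* if its exponent sum is $\pm1$. A system is *solved in* $K$ if $K$ contains $G$ and a solution. Our result is as follows.

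**Main Theorem.** *For a metabelian group $G$ the following are equivalent.*

(a) *Every nonsingular system over $G$, finite or infinite, can be solved in a metabelian group.*

(b) *Every unimodular equation over $G$ can be solved in a metabelian group.*

(c) *If $b,c\in G$ and $b^m,c^n\in G'$ for coprime positive integers $m,n$, then $[[a,b],c]=1$ for all $a\in G'$.*

*When these hold, the group in* (a) *can be chosen to satisfy* (c). *If $G$ and the system are finite, it can also be chosen finite, with order divisible only by primes that divide $|G|$.*

Call a metabelian group *tame* if it satisfies (c). With $G'$ regarded as a module over $G/G'$, this says that $(b-1)(c-1)G'=0$ for all $b,c\in G/G'$ of coprime finite orders. The theorem has consequences for $p$-groups, for closure under solving equations, and for 2-complexes.

**Corollary 1.** *Every finite nonsingular system over a finite metabelian $p$-group can be solved in a finite metabelian $p$-group. This applies in particular to all finite $p$-groups of class at most three.*

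**Proof.** If $b,c$ have coprime orders in $G/G'$, one of them is trivial there. So $G$ is tame. □

**Corollary 2.** *A group is tame if and only if it embeds in a metabelian group $K$ such that every finite nonsingular system over $K$ has a solution in $K$.*

**Proof.** Such an embedding gives (b). Conversely, let $G_0$ be tame. Written in disjoint sets of unknowns, the finite nonsingular systems over $G_i$ form one nonsingular system. Solve it in a tame group $G_{i+1}$, and put $K=\bigcup G_i$. □

**Corollary 3.** *Let $Y$ be obtained from a connected CW complex $X$ by attaching cells of dimensions one and two, with $H_2(Y,X;\mathbb Q)=0$. If the torsion subgroup of $H_1(X)$ is a $p$-group, then $\pi_1X/(\pi_1X)''\to\pi_1Y/(\pi_1Y)''$ is injective.*

**Proof.** The new cells define a nonsingular system over $\pi_1X$. The group $G=\pi_1X/(\pi_1X)''$ is tame, so the image of this system can be solved in a metabelian group $K\supset G$. The solution extends $\pi_1X\to G$ to a homomorphism $\pi_1Y\to K$. □

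### Background

Nonsingular systems can be solved over finite groups [2] and over locally indicable groups [3], and unimodular equations can be solved over torsion-free groups [4]. A proof of Howie's conjecture, that nonsingular systems can be solved over every group, has recently been announced [11]. None of these results keeps the solution inside a given variety.

Shmel'kin [13] solved finite unimodular systems over a nilpotent group in the group itself. Roman'kov [12] raised the analogues of the Kervaire–Laudenbach conjecture for nilpotent and solvable groups, and solved nonsingular equations over free metabelian groups in metabelian groups. Klyachko, Mikheenko and Roman'kov [5] then found a unimodular equation over a metabelian group of order 42 with no metabelian solution.

Mikheenko [10] took up the classification of the groups satisfying (b). He gave a sufficient condition and a necessary one, and showed that they agree when the torsion of the abelian quotient is finite and involves two primes. The implication (b)⇒(c) is essentially his. For Corollary 1, the closest earlier work we know is that of Men'shov and Roman'kov [7]. They treat single equations over the Heisenberg group and certain equations over larger unitriangular groups.

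The following properties of tame groups will be used throughout.

**Lemma 1.** *The class of tame groups is closed under subgroups, direct products and reduced products. It contains every group $G$ with an abelian normal subgroup $A$ such that $G/A$ is abelian with $p$-primary torsion.*

**Proof.** The class is defined by the metabelian law together with the following implications, for coprime $m,n$ and all $k$: if $b^m$ and $c^n$ are products of $k$ commutators, then $[[[u,v],b],c]=1$. Such implications pass to subgroups, products and reduced products. In the second assertion, one of $b,c$ lies in $A$, and $G'\subset A$. □

For the groups in the second assertion, the following was known.

**Theorem** (Mikheenko [8]). *Let $G$ be an extension of an abelian group by an abelian group with $p$-primary torsion. A system over $G$ whose exponent rows are independent modulo $p$ can be solved in a metabelian group.*

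Independence modulo $p$ makes the Jacobian of the system injective, and the equations can then be solved in a divisible module. Without that hypothesis the Jacobian can be a zero divisor. For $x^2=z$ with $z^2=1$, it is $1+x$ in the group ring of a cyclic group of order four. Our method is to discard the characters at which the Jacobian determinant vanishes, and to prove that the coefficient module survives.

### Outline of the paper

Section 2 computes the Jacobian determinant of a nonsingular system with trivial coefficients. Section 3 uses the computation to solve systems over split extensions whose top group has $p$-primary torsion. Section 4 reduces the main theorem to that case. Section 5 explains what the theorem leaves undecided. Section 6 extends it to solvable groups of greater derived length and ends with a question.

## 2 The norm lemma

We use the Fox calculus [1]. Let $F$ be free on $x_1,\dots,x_m$, let $\phi\colon G*F\to C$ be a homomorphism, and put $t_i=\phi(x_i)$. Each word $w$ has a *Jacobian row* $J(w)\in(\mathbb ZC)^m$, determined by
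$$J(g)=0\quad(g\in G),\qquad J(x_i)=e_i,\qquad J(uv)=J(u)+\phi(u)J(v).$$
Here $e_i$ is the $i$th standard row. Let $y$ be the column with entries $y_i=t_i-1$. Induction on length gives
$$J(w)\,y=\phi(w)-1\qquad(w\in F).\tag{1}$$

The next lemma is a group-ring form of the determinantal description of the socle of a complete intersection; see Wiebe [15]. We give a direct proof.

**Norm lemma.** *Let $r_1,\dots,r_m\in F$ have a nonsingular exponent matrix. Let $\phi$ be the projection onto the finite abelian group $W=F/F'\langle r_1,\dots,r_m\rangle$. Then the matrix with rows $J(r_j)$ has determinant $\pm\sum_{g\in W}g$ in $\mathbb ZW$.*

**Proof.** On the kernel of $\phi$ the map $J$ is a homomorphism. So elementary Nielsen moves on the $r_j$ change the determinant by at most a sign. Using them, we make the exponent matrix upper triangular, with positive diagonal entries $n_1,\dots,n_m$. Then $r_j=s_jc_j$, where $c_j\in F'$ and $s_j$ is $x_j^{n_j}$ followed by a word in $x_{j+1},\dots,x_m$.

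The matrix with rows $J(s_j)$ is triangular, with determinant
$$\prod_j\,(1+t_j+\dots+t_j^{n_j-1}).$$
Every element of $W$ is uniquely of the form $\prod t_j^{a_j}$ with $0\le a_j<n_j$. Hence this product is $\sum_{g\in W}g$.

It remains to change the rows $J(s_j)$ to $J(r_j)$ without changing the determinant. By (1), all of these rows annihilate $y$. The word $c_j$ is a product of conjugates of commutators of generators and their inverses, and
$$J(x_ix_kx_i^{-1}x_k^{-1})=y_ie_k-y_ke_i.$$
So $J(r_j)-J(s_j)$ is a $\mathbb ZW$-combination of rows $y_ie_k-y_ke_i$. It suffices to show that a determinant is zero if its $j$th row has this form and its other rows annihilate $y$.

Fix those other rows. Let $A_i$ be the matrix whose $j$th row is $e_i$, and let $D_i=\det A_i$. Thus $D_1,\dots,D_m$ are the cofactors of the $j$th row. The column $A_iy$ has $y_i$ in position $j$ and zeros elsewhere. Multiplying by the adjugate of $A_i$ and reading the $k$th entry gives $D_iy_k=D_ky_i$. The determinant in question is $y_iD_k-y_kD_i$, which is therefore zero. □

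## 3 The theorem for split extensions

**Working hypotheses.** The group $B$ is finitely generated abelian, and its torsion subgroup $T$ is a $p$-group. The group $G$ is $M\rtimes B$, where $M$ is any $\mathbb ZB$-module. The equations $w_1=\dots=w_m=1$ form a nonsingular system over $G$ in $m$ unknowns.

**Split Extension Theorem.** *Under the working hypotheses there are an abelian group $C\supset B$ with $p$-primary torsion and a $\mathbb ZC$-module $N\supset M$ such that the system is solved in $N\rtimes C$. If $B$ and $M$ are finite, then $C$ can be taken to be a finite $p$-group, and $N$ a torsion group involving only primes that divide $|M|$.*

**Proof.**

*Step 1: the top group.* Let $C_0$ be the quotient of $B\times F/F'$ by the images of the $w_j$. The exponent rows are independent, so $B$ embeds in $C_0$ and $W=C_0/B$ is finite. Let $C$ be the quotient of $C_0$ by its subgroup of elements of finite order prime to $p$. Then $B$ embeds in $C$.

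Write $C=U\times L$, with $U$ a finite $p$-group and $L$ free abelian. We have $U\cap B=T$. The natural map $\phi\colon G*F\to C$ kills every $w_j$. Let $J$ be the matrix with rows $J(w_j)$, and put $\delta=\det J\in\mathbb ZC$.

Let $W_p$ be the largest $p$-group quotient of $W$. The map $C_0\to W_p$ factors through $C$ and kills $B$. It carries $J$ to the Jacobian of the words obtained from the $w_j$ by deleting their coefficients. By the norm lemma, it carries $\delta$ to $\pm[W:W_p]\sum_{g\in W_p}g$, where $[W:W_p]=|W|/|W_p|$ is prime to $p$. Therefore
$$\delta\ \text{ has nonzero image in }\ \mathbb F_pW_p.\tag{2}$$

*Step 2: discarding characters.* Each character $\chi\colon U\to\mathbb C^*$ induces a ring homomorphism $\mathbb ZC\to\mathbb C[L]$, also written $\chi$. These homomorphisms separate the elements of $\mathbb ZC$.

Let $\mathcal X$ be the set of characters with $\chi(\delta)\ne0$. Let $S$ be the image of $\mathbb ZU$ in $\mathbb C^{\mathcal X}$, and put $R=S[L]$. Then $R$ is a quotient of $\mathbb ZC$ and a subring of $\prod_{\chi\in\mathcal X}\mathbb C[L]$. Each factor is a domain in which $\delta$ is nonzero. So $\delta$ is not a zero divisor in $R$.

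*Step 3: for every prime $\ell$, the map $\mathbb Z_{(\ell)}T\to S_{(\ell)}$ is a split injection of $\mathbb Z_{(\ell)}T$-modules.*

First take $\ell=p$. Write $\delta=\sum_g g\,\theta_g$, where $g$ runs over a transversal of $T$ in $C$ and $\theta_g\in\mathbb ZT$. Since $T$ dies in $W_p$, (2) shows that some $\theta_g$ has augmentation prime to $p$. The ring $\mathbb Z_{(p)}T$ is local, so this $\theta_g$ is a unit in it.

Define $\rho\colon\mathbb ZU\to\mathbb ZT$ by letting $\rho(\sigma)$ be the coefficient of this $g$ in $\sigma\delta$. The map $\rho$ is $\mathbb ZT$-linear, and $\rho(1)=\theta_g$. If $\sigma$ dies in $S$, then every character kills either $\sigma$ or $\delta$, so $\sigma\delta=0$. Hence $\rho$ factors through $S$, and $\theta_g^{-1}\rho$ is the required splitting. In particular, $\mathbb QT$ embeds in $\mathbb Q\otimes S$.

Now take $\ell\neq p$ and put $\Lambda=\mathbb Z_{(\ell)}T$. The ring $S_{(\ell)}$ is finitely generated and free over $\mathbb Z_{(\ell)}$. An element $\alpha\in S_{(\ell)}\cap\mathbb QT$ is therefore integral over $\mathbb Z_{(\ell)}$. Its coefficient at $h\in T$ is
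$$|T|^{-1}\sum_\psi\psi(\alpha)\psi(h^{-1}),$$
summed over the characters of $T$. This number is rational and integral over $\mathbb Z_{(\ell)}$, so $\alpha\in\Lambda$.

Thus $S_{(\ell)}/\Lambda$ is torsion-free, and the inclusion of $\Lambda$ splits over $\mathbb Z_{(\ell)}$. Averaging the splitting over $T$ makes it $\Lambda$-linear.

*Step 4: $M$ embeds in $N_0=R\otimes_{\mathbb ZB}M$.* By Step 3, the kernel of $M\to S\otimes_{\mathbb ZT}M$ vanishes after localisation at every prime. So this map is injective.

Write $B=T\times L_0$, so that $UB=U\times L_0$. The ring $\mathbb ZC$ is free over $\mathbb Z[UB]$ on a basis containing $1$. Consequently $R=S\otimes_{\mathbb ZU}\mathbb ZC$ has $S[L_0]$ as a $\mathbb ZB$-module direct summand containing $1$. It follows that $N_0$ has
$$S[L_0]\otimes_{\mathbb ZB}M=S\otimes_{\mathbb ZT}M$$
as a direct summand, and the claim follows.

*Step 5: solving the system.* Write $N_0=P/P_0$ with $P$ a free $R$-module. By Step 2, $P$ embeds in $P[\delta^{-1}]$. Put $N=P[\delta^{-1}]/P_0$. Then $M\subset N_0\subset N$ and $\delta N=N$, and $G$ is a subgroup of $N\rtimes C$.

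Substitute $x_i=(\xi_i,t_i)\in N\rtimes C$. The product rule for $J$ shows that $w_j$ takes the value
$$\big(v_j+J(w_j)\xi,\ 1\big),$$
where $v_j\in N$ does not depend on the column $\xi$. Choose $\eta\in N^m$ with $\delta\eta=-v$. Then $\xi=\operatorname{adj}(J)\eta$ satisfies $J\xi=-v$, and so solves the system.

Finally, suppose that $B$ and $M$ are finite. Then $C=U$ and $R=S$. The element $\delta$ is invertible in $\mathbb Q\otimes R$, so it divides a nonzero integer in $R$. Hence $P[\delta^{-1}]/P$ is torsion, and so is $N$. Replace $N$ by the sum of its primary components at the primes dividing $|M|$. This is a direct summand containing $N_0$, so it is still $\delta$-divisible. □

## 4 Proof of the main theorem

The implication (a)⇒(b) is immediate.

For (b)⇒(c) we use the equation of [10, Theorem 2]. Let $a,b,c,m,n$ be as in (c), choose integers with $km+ln=1$, and consider the unimodular equation
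$$\Big(\prod_{i=0}^{m-1}b^ixb^{-i}\Big)^k\Big(\prod_{i=0}^{n-1}c^ixc^{-i}\Big)^l=a.$$
Suppose that $x$ is a solution in a metabelian group $K\supset G$. Modulo $K'$ the equation reads $x=1$, so $x\in K'$. In the module $K'$ it becomes
$$\big(k(1+b+\dots+b^{m-1})+l(1+c+\dots+c^{n-1})\big)x=a.$$
Since $b^m$ and $c^n$ act trivially on $K'$, multiplying by $(b-1)(c-1)$ gives $(b-1)(c-1)a=0$.

For (c)⇒(a) we first separate the primes.

**Lemma 2.** *A finitely generated tame group $G$ embeds in a finite product of quotients $G_i$ of $G$ with the following property. Each $G_i$ is an extension of an abelian group by an abelian group whose torsion is $p_i$-primary for some prime $p_i$. If $G$ is finite and nontrivial, each $p_i$ can be taken to divide $|G|$.*

**Proof.** We may assume that $A=G'$ is nontrivial. It is a finitely generated module over the Noetherian ring $\mathbb Z[G/G']$. A primary decomposition $0=\bigcap A_i$ embeds $G$ in $\prod G/A_i$. Each $G/A_i$ is tame, since it has the same abelianisation as $G$.

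So we may assume that every element of the ring acts on $A$ either injectively or nilpotently. Those acting nilpotently form a prime ideal $\mathfrak p$.

Let $T$ be the torsion subgroup of $G/G'$. For a prime $p$, let $T_{p'}$ be its subgroup of elements of order prime to $p$, and let $A^+$ be the preimage of $T_{p'}$ in $G$. It suffices to find $p$ for which $A^+$ is abelian.

*Case 1: some $c\in T$ of prime power order has $c-1\notin\mathfrak p$.* Let $p$ be the prime dividing the order of $c$. For $b\in T_{p'}$ we have $(c-1)(b-1)A=0$, so $b$ acts trivially on $A$. Thus $A$ is central in $A^+$, and a commutator $[u,v]$ with $u,v\in A^+$ depends only on $uA$ and $vA$. Conjugation by a lift of $c$ preserves these cosets, so it fixes $[u,v]$. As $c-1$ is injective on $A$, we get $[u,v]=1$.

*Case 2: there is no such $c$.* Then $c-1\in\mathfrak p$ for all $c\in T$. Choose $p$ with $\mathfrak p\cap\mathbb Z\subset p\mathbb Z$, and put $k=|T_{p'}|$, so that $k\notin\mathfrak p$. For $b\in T_{p'}$, the element $1+b+\dots+b^{k-1}$ is congruent to $k$ modulo $\mathfrak p$, so it acts injectively on $A$. Its product with $b-1$ is zero, so $b$ acts trivially. Again $A$ is central in $A^+$. For $u,v\in A^+$ we have $[u,v]^k=[u^k,v]=1$. As $k$ is injective on $A$, we get $[u,v]=1$.

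If $G$ is finite, then $p$ divides $|T|$ in Case 1 and $|A|$ in Case 2. □

Now let $G$ be tame. Suppose first that $G$ is finitely generated and that the system consists of $m$ equations. Choose $m$ unknowns whose columns give a nonzero minor of the exponent matrix, and set the other unknowns equal to $1$.

Embed $G$ in $\prod G_i$ by Lemma 2. By the Kaloujnine–Krasner theorem [6], an extension of $A$ by $B$ embeds in $A^B\rtimes B$. Hence each $G_i$ embeds in a group satisfying the working hypotheses. The Split Extension Theorem solves the image of the system in a group $K_i\supset G_i$. By Lemma 1, each $K_i$ is tame, and so is $\prod K_i$. The original system is solved in this product.

If $G$ is finite and nontrivial, each $K_i$ can be taken locally finite, involving only primes that divide $|G|$. The subgroup generated by $G$ and the solution is then the finite group required by the theorem. For trivial $G$ there is nothing to prove.

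In general, consider the pairs $\alpha=(H,\Sigma)$, where $H\le G$ is finitely generated and $\Sigma$ is a finite subsystem with coefficients in $H$. These form a directed set. Each $H$ is tame, so $\Sigma$ is solved in a tame group $K_\alpha\supset H$. Give the value $1$ to the unknowns absent from $\Sigma$.

Let $K$ be the quotient of $\prod_\alpha K_\alpha$ by the subgroup of families that are trivial for all sufficiently large $\alpha$. Every element of $G$ eventually lies in $H$, so $G$ embeds in $K$. Every equation eventually lies in $\Sigma$, so the chosen solutions define a solution in $K$. By Lemma 1, $K$ is tame. □

## 5 Solving equations within a class of groups

Following [5], call a class of groups a *Howie class* if every nonsingular system over a member can be solved in a member. The main theorem says that the tame groups form a Howie class, and that this class contains every Howie class of metabelian groups.

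Corollary 1 preserves the derived length, but the nilpotency class cannot be preserved. Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_p$, generated by two elementary matrices $a,b$ of order $p$. If $x^p=a$ and $y^p=b$ in a group of class two, then
$$[a,b]=[x,y]^{p^2}=[a^p,y]=1.$$
So this system has no solution in an overgroup of class two.

Two larger problems are not settled here.

- We do not decide whether finite nonsingular systems over arbitrary finite $p$-groups can be solved in finite $p$-groups.
- We do not decide whether nonsingular equations over arbitrary solvable groups can be solved in solvable groups. Mikheenko [9] has shown that the derived length may have to increase, whatever its value beyond one.

In both problems the group acting on the last derived term can be nonabelian. Our argument uses its commutativity twice: to form the determinant $\delta$, and to detect $\delta$ by characters.

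## 6 An extension and a question

Torsion-free layers can be added above a tame group. Say that a group has *type $d$* if it has a subnormal series of length $d$ with torsion-free abelian factors.

**Extension of the Main Theorem.** *Suppose that $G$ has a tame normal subgroup $H$ with $G/H$ of type $d$. Then every nonsingular system over $G$ can be solved in a group with the same property. In particular, it can be solved in a solvable group of derived length at most $d+2$.*

**Proof.** We use two known results.

- A nonsingular system over a group of type $d$ can be solved in a group of type $d$ [5].
- If $L$ has type $d$, a homomorphism of free $\mathbb ZL$-modules is injective whenever it is injective after augmentation [14].

The passage to a wreath product follows [5]. Solve the image of the system in a group $L\supset G/H$ of type $d$, say by $x_i=t_i$. Embed $G$ in $H^L\rtimes L$, compatibly with the maps to $L$, where $u\in L$ acts by $(uf)(h)=f(hu)$.

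Substitute $x_i=\xi_it_i$, with $\xi_i$ an unknown function on $L$. The $h$-coordinate of $w_j=1$ is an equation over $H$ in the unknowns $\xi_i(h')$. The exponent sum of $\xi_i(h')$ in it is the coefficient of $h'$ in the $i$th entry of $hJ(w_j)$.

The augmentations of the rows $J(w_j)$ are the exponent rows of the original system. By the second result, the $J(w_j)$ are independent over $\mathbb ZL$. Hence the new system over $H$ is nonsingular, and the main theorem solves it in a tame group $K\supset H$. The original system is then solved in $K^L\rtimes L$, and $K^L$ is tame by Lemma 1. □

In Section 3, the essential point was to find a module that contains $M$ and on which the Jacobian is surjective. For a nonabelian top group this suggests the following.

**Question.** Let $B$ be a finite $p$-group, and let a square nonsingular system over $B$ be given. Is there always a solution in a finite $p$-group $C\supset B$, together with a $\mathbb ZC$-module $N$ containing $\mathbb F_pB$ as a $B$-submodule, such that the Jacobian maps $N^m$ onto itself?

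Section 3 gives the answer yes when $B$ is abelian. A positive answer in general would extend Corollary 1 to all finite $p$-groups, with a finite $p$-group as the solution group, by induction on the order and Step 5.
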